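\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbf{C}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\st}{\mathrm{Stab}}
\newcommand{\supp}{\mathrm{Supp}\,}
\newcommand{\Lie}{\mathrm{Lie}\,}
\newcommand{\exc}{\;\|}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{klem}[equation]{Key Lemma}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cl}[equation]{Claim}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\renewcommand{\qedsymbol}{\textit{Q.E.D.}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title{A Short Proof of the Unicity Theorem for\\ Polarized Semi-Abelian Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2004 K. Yamanoi showed that a polarized abelian variety $(A,D)$ can essentially be recovered from the set of points at which a Zariski dense entire curve meets $D$. In 2009 P. Corvaja and J. Noguchi extended this to semi-abelian varieties, and to inclusions between such sets, by means of the second main theorem of Noguchi, Winkelmann and Yamanoi.

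We prove the theorem of Corvaja and Noguchi directly from the first main theorem and the classical lemma on the logarithmic derivative. No second main theorem, jet space or compactification is used. We also note that one clause of the original statement requires the dimension to be at least two.
\end{abstract}

\section{Introduction and main result.}

Our aim is a short, self-contained proof of the unicity theorem of Corvaja and Noguchi \cite[Theorem 1.1]{cn} for entire curves in semi-abelian varieties.

For $i=1,2$, fix a semi-abelian variety $A_i$ and an irreducible reduced divisor $D_i$ on it with
$$
\st(D_i)=\{0\}.
$$
In the notation recalled in \S2, the theorem reads as follows.

\begin{thm}\label{main}
Let $f_1:\C\to A_1$ and $f_2:\C\to A_2$ be holomorphic curves with Zariski dense images.
\begin{enumerate}
\item Suppose that
\begin{align}
\label{incl}
\underline{\supp f_1^*D_1}_\infty&\subset\underline{\supp f_2^*D_2}_\infty,\\
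\label{comp}
N_1(r,f_1^*D_1)&\sim N_1(r,f_2^*D_2)\exc.
\end{align}
Then $f_2=\phi\circ f_1$ for a finite \'etale morphism $\phi:A_1\to A_2$, and $D_1\subset\phi^*D_2$.
\item If the two germs in \eqref{incl} coincide, then \eqref{comp} is automatic, $\phi$ is an isomorphism, and $D_1=\phi^*D_2$.
\item In the situation of {\rm (i)}, suppose that the $A_i$ are abelian varieties of dimension at least two, and that $D_2$ is analytically irreducible at each of its points (for instance, smooth). Then again $\phi$ is an isomorphism and $D_1=\phi^*D_2$.
\end{enumerate}
\end{thm}

{\bf N.B.} (i) The morphism $\phi$ is an isogeny followed by a translation.

(ii) The arXiv version of \cite{cn} states part (iii) without a condition on the dimension. In dimension one that assertion is false (Example \ref{dimone}). Its proof there uses that two ample divisors always meet.

(iii) We do not discuss the arithmetic counterpart, which is a separate theorem of \cite{cn}.
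\medskip

For abelian varieties, part (ii) of the theorem is due to Yamanoi \cite{y04}. The proof of the general case in \cite{cn} quotes three results: the logarithmic Bloch--Ochiai theorem \cite{n81}, the second main theorem with truncation level one, and the estimate for subvarieties of codimension at least two. The last two, due to Noguchi, Winkelmann and Yamanoi \cite{nwy08}, carry most of the difficulty. They build on \cite{nwy02} and \cite{y04}. Their proofs use equivariant compactifications adapted to the divisor, a base change which splits the semi-abelian variety, and auxiliary divisors constructed from non-reduced subschemes of jet spaces. The recent extension to maps from $\C^p$ by Z. Wang \cite{w26} follows the same route.

We quote none of these results. Instead we prove the following three statements, for a non-constant holomorphic curve $f$ in a semi-abelian variety $A$.
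\begin{itemize}
\item The Zariski closure of $f(\C)$ is a translate of a semi-abelian subvariety (Lemma \ref{bo}).
\item If $f(\C)$ is Zariski dense and $D$ is a reduced divisor with finite stabilizer, then $T_f(r)=O(N_1(r,f^*D))\exc$ (Lemma \ref{lower}).
\item If $f(\C)$ is Zariski dense and $Z\subset A$ has codimension at least two, then $N_1(r,f^*Z)=o(T_f(r))\exc$ (Lemma \ref{upper}).
\end{itemize}
The two estimates are weaker than those of \cite{nwy08}, which have the sharp constant and also control proximity functions, but they suffice for Theorem \ref{main}. All three statements come from one Key Lemma: over a field of slowly growing meromorphic functions, the Zariski closure of $f$ is a coset of a constant subgroup. This follows from the uniqueness of solutions of linear differential equations.

The main saving is in the third statement. We construct an auxiliary polynomial in the affine coordinates of $f$, with coefficients in the field just mentioned. Vanishing to high order on $f^{-1}Z$ is then ensured by linear conditions over that field, and it is enough to count them.

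Several ideas are borrowed. The Key Lemma is an instance of Kolchin's Galois theory of $G$-primitives \cite[Chapter VI]{k73}, and it plays the part of the jet-projection method of \cite[\S1]{n98}. In Lemma \ref{lower}, the logarithmic Wronskian is that of Siu and Yeung \cite{sy96}, and we differentiate it twice as in \cite[\S2]{n98}. In Lemma \ref{upper}, the comparison of Hilbert functions of degrees $d$ and $d-2$ goes back to \cite{y04} and \cite{nwy08}; we carry it out in the manner of Stepanov's method \cite{s69}. For algebraic tori, common zeros have been studied over fields of small functions in \cite{lw} and \cite{gsw}. Finally, the deduction of Theorem \ref{main} from the three statements is a shortened form of the one in \cite{cn}.

\section{Notation.}

We fix the notation and the classical facts to be used, for meromorphic functions in (a) and for holomorphic curves in (b).
\medskip

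(a) The variable $r$ ranges over $[2,\infty)$. The sign $\|$ after an estimate means that it holds outside a set of finite measure. Thus $a=O(b)\exc$ means that $a\le Cb\exc$ for some $C>0$, and $a=o(b)\exc$ means that $a\le\epsilon b\exc$ for each $\epsilon>0$. We write $a\sim b\exc$ when $a=O(b)\exc$ and $b=O(a)\exc$. For a closed discrete set $\Sigma\subset\C$, let $\underline{\Sigma}_\infty$ be its germ at infinity, and put
$$
N(r,\Sigma)=\int_1^r\#\{z\in\Sigma:|z|<\tau\}\,\frac{d\tau}{\tau}.
$$
Condition \eqref{incl} says that $f_1^{-1}D_1\setminus f_2^{-1}D_2$ is finite.

Let $\M$ be the field of meromorphic functions on $\C$, and let $T(r,h)=m(r,h)+N(r,h)$ be the Nevanlinna characteristic of $h\in\M$. For $h\ne0$ we have the first main theorem, $T(r,1/h)=T(r,h)+O(1)$, and the lemma on the logarithmic derivative,
\begin{equation}\label{ldl}
m(r,h'/h)=O(\log r+\log^+T(r,h))\exc.
\end{equation}
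If $h$ is a polynomial of degree at most $k$ in $x_1,\dots,x_s\in\M$ with coefficients $c_\mu\in\M$, then
\begin{equation}\label{poly}
T(r,h)\le k\sum_iT(r,x_i)+\sum_\mu T(r,c_\mu)+O(1).
\end{equation}
If $h$ is algebraic over $\C(x_1,\dots,x_s)$, then $T(r,h)=O(1+\sum_i T(r,x_i))$. For these facts see \cite{hay} and \cite{nw}. They show that, for any function $\rho(r)\ge\log r$,
$$
K_\rho=\{h\in\M:\ T(r,h)=O(\rho(r))\exc\}
$$
is a field which contains $\C$, is stable under $d/dz$, and is algebraically closed in $\M$.
\medskip

(b) Let $A$ be a semi-abelian variety, that is, a complex algebraic group given by an extension
$$
0\to\G_m^t\to A\stackrel{\pi}{\to}A_0\to0
$$
of an abelian variety $A_0$. Its quotients and its connected algebraic subgroups are again semi-abelian. For a closed algebraic subset $Z\subset A$ we put $\st(Z)=\{a\in A:Z+a=Z\}$. We identify the universal cover $\Lie A$ with $\C^n$. Its elements act on functions as invariant vector fields, and its standard basis is written $\partial_1,\dots,\partial_n$.

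A holomorphic curve $f:\C\to A$ is {\it non-degenerate} if its image is Zariski dense. If $f(\C)\not\subset Z$, we put $N_1(r,f^*Z)=N(r,f^{-1}Z)$. We write $\tilde f=(u_1,\dots,u_n):\C\to\C^n$ for a lift of $f$, so that
\begin{equation}\label{chain}
(\varphi\circ f)'=\sum_ju_j'\cdot(\partial_j\varphi)\circ f.
\end{equation}

Composition with $f$ identifies the function field of the Zariski closure of $f(\C)$ with a subfield $\C(f)$ of $\M$. Choose generators $x_1,\dots,x_s$ of $\C(f)$ over $\C$, and set
$$
T_f(r)=1+\sum_iT(r,x_i),\qquad S_f(r)=\log(rT_f(r)).
$$
Then $T(r,h)=O(T_f(r))$ for all $h\in\C(f)$, so the choice affects $T_f$ only by a bounded factor. Every algebraic map $\C\to A$ is constant. Hence for non-constant $f$ some $x_i$ is not a rational function of $z$, and $T(r,x_i)/\log r\to\infty$. Therefore
\begin{equation}\label{small}
S_f(r)=o(T_f(r))\qquad\text{if $f$ is not constant.}
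\end{equation}

The next lemma is standard (cf.\ \cite{n81} and \cite[Lemma 2.1]{n98}). We include a proof for completeness.

\begin{lem}\label{std}
\begin{enumerate}
\item $T(r,u_j')=O(S_f(r))\exc$ for $1\le j\le n$.
\item Let $f$ be non-degenerate and let $D$ be an effective divisor on $A$. The pull-back of $D$ to $\C^n$ is the divisor of an entire function $\theta$ such that the derivatives of $\log\theta$ of order $\ge2$ are rational functions on $A$, and $T(r,\theta\circ\tilde f)=O(T_f(r))$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Each point of $A_0$ has a Zariski neighbourhood $V$ over which the $\G_m^t$-bundle $\pi$ is trivial, with fibre coordinates $y_1,\dots,y_t$. Over $V$, an invariant $1$-form on $A$ is a constant linear combination of the $dy_\mu/y_\mu$ plus a regular $1$-form from $V$. After shrinking $V$, the latter is a combination, with regular coefficients, of forms $d\varphi/\varphi$ with $\varphi$ a unit on $V$. Finitely many compact subsets of such sets $V$ cover $A_0$. Hence $|u_j'|\le C\sum_\mu|h_\mu'/h_\mu|$ for finitely many non-zero $h_\mu\in\C(f)$. As $u_j'$ is entire, \eqref{ldl} gives (i).

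(ii) The coordinate ring of the generic fibre of $\pi$ is factorial. So $D=\mathrm{div}\,\varphi+\pi^*(D^+-D^-)$, with $\varphi\in\C(A)$ and effective divisors $D^\pm$ on $A_0$. Let $\theta^\pm$ be classical theta functions of $D^\pm$ \cite[\S\S2, 3]{mum}. They are entire on $\Lie A_0$, the second derivatives of $\log\theta^\pm$ are periodic, and $\log|\theta^\pm(x)|\le C(1+|x|^2)$. Take $\theta=\varphi\,\theta^+/\theta^-$, pulled back to $\C^n$.

Only the growth remains to be checked. Let $\tilde f_0$ be the lift of $\pi\circ f$ induced by $\tilde f$, and let $\omega$ be the flat K\"ahler form $dd^c|x|^2$ on $A_0$. By Jensen's formula,
$$
T(r,\theta^\pm\circ\tilde f_0)
=O\Big(1+\int_{|z|=r}|\tilde f_0|^2\,\frac{|dz|}{r}\Big)
=O\Big(1+\int_1^r\frac{d\tau}{\tau}\int_{|z|<\tau}(\pi\circ f)^*\omega\Big).
$$
This is $O(T_f(r))$, because $\omega$ is at most a constant times the Fubini--Study form of a projective embedding of $A_0$.
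\end{proof}

\section{Proof of Theorem \ref{main}.}

We first study a single holomorphic curve $f:\C\to A$. Let $K=K_\rho$ for some $\rho\ge S_f$, so that $u_1',\dots,u_n'\in K$ by Lemma \ref{std}. A subscript $K$ or $\M$ denotes extension of scalars.

Regard $f$ as a point of $A(\M)$, and let $X\subset A_K$ be the smallest closed $K$-subvariety containing this point. It is irreducible. Concretely, let $U\subset A$ be an affine open set which meets $f(\C)$, and write the elements of $K\otimes_\C\C[U]$ as
$$
P(z,x)=\sum_\mu c_\mu(z)\varphi_\mu(x)\qquad(c_\mu\in K,\ \varphi_\mu\in\C[U]).
$$
The ideal of $X\cap U_K$ consists of those $P$ for which $P(z,f(z))\equiv0$.

\begin{klem}\label{key}
There is a connected algebraic subgroup $B\subset A$, defined over $\C$, such that
\begin{enumerate}
\item $X$ is invariant under $B$, and $\dim X=\dim B$;
\item $\C(q\circ f)\subset K$, where $q:A\to A/B$ is the quotient map.
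\end{enumerate}
\end{klem}

\begin{proof}
Let $H$ be the group of all $b\in A(\C)$ with $X+b=X$. Since $X+b$ is the closure of $f+b$ over $K$ and has the same dimension as $X$, we have $b\in H$ if and only if $f+b\in X(\M)$. This is a system of algebraic equations for $b$ with coefficients in $\M$. Expanding the coefficients in a basis of $\M$ over $\C$, we see that $H$ is Zariski closed in $A$. Let $B$ be its identity component. As $B(\C)$ is dense in $B_K$, the variety $X$ is invariant under $B_K$. In particular $\dim B\le d:=\dim X$.

For the opposite inequality, take $U$ as above and generators $P_1,\dots,P_e$ of the ideal of $X\cap U_K$. The derivation $\nabla=\partial/\partial z+\sum_ju_j'\partial_j$ acts on $K\otimes_\C\C[U]$. For every $b\in A(\C)$ we have, wherever $f(z)+b\in U$,
\begin{equation}\label{nabla}
\frac{d}{dz}P(z,f(z)+b)=(\nabla P)(z,f(z)+b).
\end{equation}
The case $b=0$ shows that $\nabla$ preserves the ideal. So $\nabla P_i=\sum_jQ_{ij}P_j$ with $Q_{ij}\in K\otimes_\C\C[U]$.

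Choose $z_0\in\C$ which is not a pole of any coefficient of the $P_i$ or the $Q_{ij}$, and for which
$$
Y=\{y\in U:\ P_1(z_0,y)=\dots=P_e(z_0,y)=0\}
$$
has dimension $d$. To see that this is possible, let $\Lambda\subset K$ be the $\C$-algebra generated by these finitely many coefficients. The $P_i$ define a scheme of finite type over $\Lambda$ whose generic fibre has dimension $d$. Hence, for some non-zero $c\in\Lambda$, all its fibres over $\{c\ne0\}$ have dimension $d$. It suffices to take $c(z_0)\ne0$.

Let $y\in Y$ and $b=y-f(z_0)$. By \eqref{nabla}, the functions $w_i(z)=P_i(z,f(z)+b)$ satisfy
$$
w_i'=\sum_jQ_{ij}(z,f(z)+b)\,w_j,\qquad w_i(z_0)=0.
$$
This linear system has holomorphic coefficients near $z_0$, so the $w_i$ vanish identically. Thus $f+b\in X(\M)$. We have shown that $Y-f(z_0)\subset H$, whence $\dim B\ge d$. This proves (i).

By (i), $q(X)$ has dimension zero. So the point $q\circ f$ is algebraic over $K$, and (ii) follows because $K$ is algebraically closed in $\M$.
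\end{proof}

We now derive the three statements announced in \S1.

\begin{lem}\label{bo}
The Zariski closure $W$ of $f(\C)$ is a translate of a semi-abelian subvariety of $A$.
\end{lem}

\begin{proof}
The set $W$ is irreducible. Dividing by $\st(W)$, we may assume that $\st(W)=\{0\}$, and must show that $f$ is constant. Apply the Key Lemma with $\rho=S_f$. Since $X\subset W_K$, the curve $f+b$ lies in $W$ for each $b\in B$. Hence $B\subset\st(W)=\{0\}$. By part (ii) of the Key Lemma, $T_f=O(S_f)\exc$. So $f$ is constant by \eqref{small}.
\end{proof}

In the next two lemmas, $f$ is non-degenerate and $\dim A>0$.

\begin{lem}\label{lower}
If $D$ is a reduced divisor on $A$ with finite stabilizer, then $T_f(r)=O(N_1(r,f^*D))\exc$.
\end{lem}

\begin{proof}
Apply the Key Lemma with $\rho(r)=N_1(r,f^*D)+S_f(r)$. It is enough to show that $B=\{0\}$. Indeed, then $T_f=O(\rho)\exc$, and the term $S_f$ is absorbed by \eqref{small}.

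Let $v\in\Lie B$. For $c_\mu\in K$ and $\varphi_\mu\in\C(A)$ we have
\begin{equation}\label{diff}
\sum_\mu c_\mu\cdot\varphi_\mu\circ f\in K
\quad\Longrightarrow\quad
\sum_\mu c_\mu\cdot(v\varphi_\mu)\circ f=0.
\end{equation}
In fact, the hypothesis is an algebraic relation over $K$ satisfied by $f$. The same relation is satisfied by $f+\exp(\tau v)\in X(\M)$ for all $\tau\in\C$, and we differentiate it at $\tau=0$.

Take $\theta$ as in Lemma \ref{std}. The logarithmic derivative of $\theta\circ\tilde f$ has simple poles on $f^{-1}D$ and no other poles. By \eqref{ldl} it belongs to $K$.

Let $e_1,\dots,e_p$ be a basis of the $\C$-span of $u_1',\dots,u_n'$, and let $L(y)$ be the Wronskian of $e_1,\dots,e_p,y$. Then $L$ is a linear differential operator with coefficients in $K$. Its kernel in $\M$ is that span, and so lies in $K$. For any local holomorphic function $\psi$ on $\C^n$, the chain rule gives a finite expansion
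\begin{equation}\label{wr}
L\big((\psi\circ\tilde f)'\big)=\sum_{|\alpha|\ge2}c_\alpha\cdot(\partial^\alpha\psi)\circ\tilde f,
\end{equation}
with $c_\alpha\in K$ independent of $\psi$. There are no terms of order one, because the coefficient of $\partial_j\psi$ is $L(u_j')=0$.

For $\psi=\log\theta$, the left side of \eqref{wr} lies in $K$, and the $\partial^\alpha\psi$ on the right are rational functions on $A$. By \eqref{diff}, the right side vanishes for $\psi=v\log\theta$. Hence
$$
\big((v\log\theta)\circ\tilde f\big)'=\sum_ju_j'\cdot(\partial_jv\log\theta)\circ f
$$
lies in the kernel of $L$, and so in $K$. A second application of \eqref{diff}, together with \eqref{chain}, gives $\big((v^2\log\theta)\circ f\big)'=0$. Since $f$ is non-degenerate, the rational function $v^2\log\theta$ is constant.

It follows that on each line $x+\C v$ the function $\theta$ vanishes identically or nowhere, since an isolated zero would produce a double pole of $v^2\log\theta$ on that line. Thus $\exp(\C v)\subset\st(D)$, and $v=0$.
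\end{proof}

\begin{lem}\label{upper}
If $Z\subset A$ is a closed algebraic subset of codimension at least two, then $N_1(r,f^*Z)=o(T_f(r))\exc$.
\end{lem}

\begin{proof}
Apply the Key Lemma with $\rho=S_f$, and put $d=\dim X=\dim B$. By its part (ii), $X$ lies in the fibre of $q$ over the $K$-point $q\circ f$. This point lies over the generic point of $A/B$, as $f$ is non-degenerate. So $X\cap Z_K$ is contained in the generic fibre of $Z\to A/B$, with scalars extended to $K$. Therefore $X\cap Z_K$ is empty, or
\begin{equation}\label{codim}
\dim(X\cap Z_K)\le\dim Z-\dim A/B\le d-2.
\end{equation}

Finitely many affine open sets cover $A$, so it suffices to count the points of $f^{-1}(Z\cap U)$ for one such set $U$. Let $x_1,\dots,x_s\in\M$ be the composites with $f$ of generators of $\C[U]$, and put
\begin{align*}
R&=K[x_1,\dots,x_s]\subset\M,\\
I&=\text{the $K$-span of }\{\varphi\circ f:\ \varphi\in\C[U],\ \varphi|_{Z\cap U}=0\}.
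\end{align*}
Then $R$ is the coordinate ring of $X\cap U_K$, and $I$ is an ideal of $R$ which defines the intersection with $Z_K$. Let $R_k$ be the $K$-span of the monomials of degree at most $k$ in the $x_i$, and let $\bar R_k$ be its image in $R/I$. By \eqref{codim}, these Hilbert functions satisfy
$$
\dim_KR_k\ge k^d/d!,\qquad \dim_K\bar R_k\le Ck^{d-2}\qquad(k\ge1).
$$
Here we take $C=0$ if $I=R$, which is the case whenever $d<2$. By \eqref{chain} each $x_i'$ lies in $R$. So there is an integer $c\ge0$ such that $d/dz$ maps $R_k$ into $R_{k+c}$ for all $k$.

Fix an integer $l\ge1$. For $k\ge1$ and $j\ge0$, set
$$
V_j=\{h\in R_k:\ h^{(i)}\in I\ \text{ for }0\le i<j\}.
$$
By Leibniz's rule, $V_j$ is a $K$-vector space, and the map $h\mapsto h^{(j)}\bmod I$ is $K$-linear on $V_j$. This map has kernel $V_{j+1}$ and takes values in $\bar R_{k+cj}$. Since $V_0=R_k$, we obtain
$$
\dim_KV_{lk}\ \ge\ \frac{k^d}{d!}-lk\cdot C\big((1+cl)k\big)^{d-2}.
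$$
The right side is positive for large $k$. Fix such a $k$ and a non-zero $h\in V_{lk}$.

Write each of $h,h',\dots,h^{(lk-1)}$ as a $K$-linear combination of functions $\varphi\circ f$ with $\varphi\in\C[U]$ vanishing on $Z\cap U$. Only finitely many coefficients occur, so their poles have counting function $O(S_f(r))\exc$. At every other point of $f^{-1}(Z\cap U)$, the function $h$ has a zero of order at least $lk$. The first main theorem and \eqref{poly} give
\begin{align*}
lk\,N(r,f^{-1}(Z\cap U))&\le T(r,h)+O(S_f(r))\\
&\le k\sum_iT(r,x_i)+O(S_f(r))\exc.
\end{align*}
Divide by $lk$. The sum $\sum_iT(r,x_i)$ is $O(T_f(r))$ and does not depend on $l$. As $l$ is arbitrary, the lemma follows from \eqref{small}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Translating $f_i$ and $D_i$ together, we may assume that $f_i(0)=0$. Let $g=(f_1,f_2)$. By Lemma \ref{bo}, the Zariski closure $G$ of $g(\C)$ is a semi-abelian subvariety of $A_1\times A_2$. The projections $p_i:G\to A_i$ are surjective homomorphisms. Put $E_i=p_i^{-1}D_i$.

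\begin{cl}\label{claim}
Let $E\subset E_1$ be a reduced divisor with $T_g(r)=O(N_1(r,g^*E))\exc$. Then $E$ and $E_2$ have a common irreducible component.
\end{cl}

Otherwise $E\cap E_2$ has codimension at least two in $G$. Then \eqref{incl}, \eqref{small} and Lemma \ref{upper} give
$$
N_1(r,g^*E)\le N_1(r,g^*(E\cap E_2))+O(\log r)=o(T_g(r))\exc,
$$
contrary to the hypothesis. This proves the Claim.

By Lemma \ref{lower} and \eqref{comp},
$$
T_g(r)=O(T_{f_1}(r)+T_{f_2}(r))=O(N_1(r,f_1^*D_1))=O(N_1(r,g^*E_1))\exc.
$$
So $E_1$ and $E_2$ have a common component $F$. All fibres of $p_i$ have the same dimension and $D_i$ is irreducible, so $p_i(F)$ is dense in $D_i$. Hence, for $a\in G$ and $i=1,2$,
\begin{equation}\label{stab}
F+a\subset E_i\quad\Longrightarrow\quad D_i+p_i(a)=D_i\quad\Longrightarrow\quad p_i(a)=0.
\end{equation}
Since $G\subset A_1\times A_2$, this shows in particular that $\st(F)=\{0\}$.

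Let $a\in\ker p_1$. Then $F+a$ is a component of $E_1$ with trivial stabilizer. Lemma \ref{lower} and Claim \ref{claim} show that $F+a\subset E_2$. By \eqref{stab} we get $p_2(a)=0$, and so $a=0$. Thus $p_1$ is an isomorphism.

For $a\in\ker p_2$, the translates $F+a$ are pairwise distinct components of $E_2$. So $\ker p_2$ is finite, and $\phi=p_2\circ p_1^{-1}$ is an isogeny. It satisfies $\phi\circ f_1=f_2$ and $D_1=p_1(F)\subset\phi^{-1}D_2$. As $\phi$ is \'etale, $\phi^*D_2$ is the reduced divisor $\phi^{-1}D_2$.

(ii) The two counting functions differ by $O(\log r)$, so \eqref{comp} follows from Lemma \ref{lower} and \eqref{small}. Applying (i) in both directions, we obtain $\phi$ and also $\chi:A_2\to A_1$ with $\chi\circ f_2=f_1$ and $D_2\subset\chi^*D_1$. Since the $f_i$ are non-degenerate, $\phi$ and $\chi$ are mutually inverse. Hence $D_1=\phi^*D_2$.

(iii) An effective divisor with finite stabilizer on an abelian variety is ample \cite[\S6]{mum}. So $D_2$ is ample, and so is $\phi^*D_2$. In dimension at least two, an ample effective divisor is connected \cite[III, Corollary 7.9]{har}. On the other hand, $\phi^*D_2$ is analytically irreducible at each point, because $\phi$ is \'etale. Its irreducible components are therefore disjoint. So there is only one of them, and $\phi^*D_2=D_1$. Then $\ker\phi\subset\st(D_1)=\{0\}$, and $\phi$ is an isomorphism.
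\end{proof}

\begin{ex}\label{dimone}
Let $A_1=A_2=\C/\Gamma$ be an elliptic curve, and let $D_1=D_2=\{0\}$. Put $f_1(z)=z\bmod\Gamma$ and $f_2(z)=2z\bmod\Gamma$. Then
$$
f_1^{-1}D_1=\Gamma\subset\tfrac12\Gamma=f_2^{-1}D_2,
\qquad N_1(r,f_i^*D_i)\sim r^2\exc\quad(i=1,2).
$$
So \eqref{incl} and \eqref{comp} hold, and $D_2$ is smooth. But the only map $\phi$ with $\phi\circ f_1=f_2$ is multiplication by $2$, which has degree four. The condition on the dimension in Theorem \ref{main} (iii) is therefore necessary.
\end{ex}

\end{document}
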